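\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\Sp}{{\mathord{\mathbb S}}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Hardy inequalities and the boundary Harnack principle]{Hardy inequalities and the boundary Harnack principle on general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\medskip
{\sl We prove that the censored $\alpha$-stable process, $1<\alpha<2$, satisfies the boundary Harnack principle in every open subset of $\R^n$, $n\ge2$, with a constant that depends only on $n$ and $\alpha$. This remains true when the sharp Hardy term is subtracted from the generator. In the same generality we obtain two-sided estimates of the Green function and the existence of the Martin kernel at every boundary point. We also prove a Wiener criterion for the censored process.}

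\section{Introduction}

The purpose of this paper is to develop the boundary theory of censored stable processes without any assumption on the boundary. The tool is the fractional Hardy inequality on general domains. Throughout, $n\ge2$, $0<\alpha<2$, and $\Omega\subsetneq\R^n$ is open. We write
$$
\E_\Omega(f)=\frac12\int_{\Omega\times\Omega}|f(x)-f(y)|^2\,k(x,y)\,dx\,dy ,\qquad k(x,y)=|x-y|^{-n-\alpha}.
$$
Loss and Sloane \cite{LS} proved that for $1<\alpha<2$ and $f\in C_c^\infty(\Omega)$
\begin{equation}\label{hardy}
\E_\Omega(f)\ge\kappa_{n,\alpha}\int_\Omega\frac{|f(x)|^2}{m_\alpha(x)^\alpha}\,dx ,\qquad
\frac1{m_\alpha(x)^\alpha}=\frac{\int_{\Sp^{n-1}}d_w(x)^{-\alpha}\,dw}{\int_{\Sp^{n-1}}|w_n|^\alpha\,dw}.
\end{equation}
Here $d_w(x)=\inf\{|t|:x+tw\notin\Omega\}$, and $\kappa_{n,\alpha}>0$ is the sharp half-space constant of Bogdan and Dyda \cite{BD}. For convex $\Omega$, $m_\alpha$ is at most the distance $d_\Omega$ to the boundary. Following work of Sloane \cite{Sl} and of Frank and Loss \cite{FL}, Dyda and Frank \cite[Theorem 1.1]{DF} added a Sobolev term. They showed that there is $S_{n,\alpha}>0$, independent of $\Omega$, such that for the same $\alpha$ and $f$
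\begin{equation}\label{hsm}
\E_\Omega(f)-\kappa_{n,\alpha}\int_\Omega\frac{|f|^2}{m_\alpha^\alpha}\,dx\ge S_{n,\alpha}\|f\|_q^2,\qquad q=\frac{2n}{n-\alpha}.
\end{equation}

Much of the interest in these inequalities comes from the censored stable process, whose Dirichlet form is the closure of $\E_\Omega$ on $C_c^\infty(\Omega)$; see \cite{BBC,CS}. The inequalities hold on every open set, and they have been used in this generality for the lowest eigenvalue \cite{JKX}. The potential theory of the process, however, has required some regularity. Bogdan, Burdzy and Chen \cite{BBC} proved the boundary Harnack principle in $C^{1,1}$ sets, and Guan \cite{Gu} extended it to $C^{1,\beta}$ sets with $\beta>\alpha-1$. The Green function and the heat kernel in $C^{1,1}$ sets were estimated in \cite{CK,CKS}. The heat kernel factorization of \cite{CKSV} covers fat sets. The uniform boundary Harnack principle of Cao and Chen \cite{CC} for metric measure spaces applies when $|\Omega\cap B(x,r)|$ is comparable to $r^n$, and then its constant depends on this comparison.

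For the stable process that is killed on leaving $\Omega$ no regularity is needed. After \cite{B,SW}, Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} proved the boundary Harnack principle in all open sets with a universal constant; see also \cite{BKuK,H}. One cannot pass from there to the censored process by perturbation. The two generators differ by a potential of Hardy type, which changes the decay at a smooth boundary from $d_\Omega^{\alpha/2}$ to $d_\Omega^{\alpha-1}$.

We shall prove that a Sobolev inequality is all that is required, whatever the potential. Some notation is needed for the statement. Functions are real valued and are extended by zero outside $\Omega$. For $W\in L^\infty_{\rm loc}(\Omega)$ and $f\in C_c^\infty(\Omega)$ put
$$
Q(f)=\E_{\R^n}(f)-\int_\Omega Wf^2\,dx,\qquad Af=\cL f-Wf,
$$
where $\cL f(x)={\rm p.v.}\int(f(x)-f(y))k(x,y)\,dy$ is a multiple of $(-\Delta)^{\alpha/2}f(x)$. Our only assumption is that for some $S>0$
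\begin{equation}\label{S}
Q(f)\ge S\|f\|_q^2\qquad\text{for all }f\in C_c^\infty(\Omega).
\end{equation}
Let $\nu_\Omega(x)=\int_{\R^n\setminus\Omega}k(x,y)\,dy$, so that $\E_{\R^n}(f)=\E_\Omega(f)+\int\nu_\Omega f^2$. By \eqref{hsm}, the assumption holds with $S=S_{n,\alpha}$ whenever
\begin{equation}\label{class}
1<\alpha<2,\qquad W=\nu_\Omega+V,\qquad V\le\kappa_{n,\alpha}\,m_\alpha^{-\alpha}.
\end{equation}
The choice $V=0$ gives the censored process. The full Hardy term is also allowed, and so is $V=\kappa_{n,\alpha}d_\Omega^{-\alpha}$ if $\Omega$ is convex.

For open $U\subset\Omega$ let $H(U)\subset L^q(U)$ be the completion of $C_c^\infty(U)$ with respect to $Q$, and let $H=H(\Omega)$. For $F\in L^{q'}$ define $G_UF\in H(U)$ by $Q(G_UF,\psi)=\int F\psi$ for all $\psi\in H(U)$. We write $G=G_\Omega$. Given a ball $B=B(z,r)$, put $\frac12B=B(z,r/2)$ and
$$
s_B=G_{\Omega\cap B}1_B,\qquad T_B(u)=\int_\Omega\frac{u(y)}{\max\{r,|y-z|\}^{n+\alpha}}\,dy .
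$$
For the censored process, $s_B(x)$ is a fixed multiple of the expected time until the process leaves $B$ or dies at $\partial\Omega$.

Let $F$ be bounded. We call $u$ a {\it solution in $B$ with source $F$} if $T_B(|u|)<\infty$ and
\begin{equation}\label{sol}
\int u\,A\psi=\int F\psi\ \ \text{for }\psi\in C_c^\infty(\Omega\cap B),\qquad
\varphi u\in H\ \ \text{for }\varphi\in C_c^\infty(B).
\end{equation}
The second condition says that $u$ vanishes on $\partial\Omega\cap B$. For the censored process it holds whenever $u\ge 0$ is harmonic and tends to zero there; see Section \ref{cens}. If $F=0$ we call $u$ {\it harmonic in $B$ with zero boundary values}. We can now state the main result.

\begin{theorem}\label{main}
Assume \eqref{S}. There is $C=C(n,\alpha,S)$ with the following property. If $B$ is a ball and $u\ge0$ is harmonic in $B$ with zero boundary values, then
\begin{equation}\label{factor}
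C^{-1}\,T_B(u)\,s_B(x)\le u(x)\le C\,T_B(u)\,s_B(x),\qquad x\in\Omega\cap\tfrac12B .
\end{equation}
Hence any two such functions $u,v\not\equiv0$ satisfy
\begin{equation}\label{bhp}
\frac{u(x)}{v(x)}\le C^4\,\frac{u(y)}{v(y)},\qquad x,y\in\Omega\cap\tfrac12B .
\end{equation}
In particular, for all operators \eqref{class} and all open sets, these estimates hold with a constant that depends only on $n$ and $\alpha$.
\end{theorem}

For $W=0$ this is the estimate of \cite{BKK}. For the censored process in dimension $n\ge3$, the range of $\alpha$ is exactly right. We show at the end of the paper that \eqref{bhp} cannot hold with a universal constant when $\alpha\le1$.

The ratio $u/v$ is not only bounded. It also has a universal modulus of continuity up to the boundary.

\begin{theorem}\label{ratio}
Assume \eqref{S}. For every $\eta>0$ there is $\lambda=\lambda(\eta,n,\alpha,S)>0$ such that, for $u,v$ as in Theorem \ref{main} and $B=B(z,r)$,
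$$
\sup_{\Omega\cap B(z,\lambda r)}\frac uv\le(1+\eta)\inf_{\Omega\cap B(z,\lambda r)}\frac uv .
$$
Thus $u/v$ has a finite positive limit at every point of $\partial\Omega\cap B$.
\end{theorem}

The Green function $G(x,y)$, that is, the kernel of $G$, is determined up to constants by the function
$$
\sigma(x,r)=s_{B(x,r)}(x).
$$

\begin{theorem}\label{green}
Assume \eqref{S}. There is $C=C(n,\alpha,S)$ such that for distinct $x,y\in\Omega$ and $r=|x-y|$
\begin{equation}\label{greenest}
C^{-1}\,\frac{\sigma(x,r)\,\sigma(y,r)}{r^{n+\alpha}}\le G(x,y)\le C\,\frac{\sigma(x,r)\,\sigma(y,r)}{r^{n+\alpha}} .
\end{equation}
Moreover, the Martin kernel $\lim_{y\to z}G(x,y)/G(x_0,y)$ exists for all $x,x_0\in\Omega$ and every $z\in\partial\Omega$.
\end{theorem}

For the censored process in a bounded $C^{1,1}$ set, $\sigma(x,r)$ is comparable to $r\min\{r,d_\Omega(x)\}^{\alpha-1}$ for $r\le{\rm diam}\,\Omega$, and \eqref{greenest} becomes the estimate of \cite{CK}. We have no explicit formula for $\sigma$ in a general set, but we can say precisely where it tends to zero. For compact $K$ let $\capa K$ be the infimum of $\E_{\R^n}(\psi)$ over $\psi\in C_c^\infty(\R^n)$ with $\psi\ge1$ on $K$.

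\begin{theorem}\label{wiener}
Let $1<\alpha<2$ and $W=\nu_\Omega$, and let $B$ be a ball centered at $z\in\partial\Omega$. Then $s_B(x)\to0$ as $x\to z$ if and only if
\begin{equation}\label{series}
\sum_{j\ge1}2^{j(n-\alpha)}\capa\big(\overline{B(z,2^{-j})}\setminus\Omega\big)=\infty .
\end{equation}
\end{theorem}

By \eqref{factor}, this also decides whether positive harmonic functions with zero boundary values tend to zero at $z$. So the censored process and the killed process have the same regular boundary points. The criterion is classical for the killed process \cite{La}. It is also known for kernels that are comparable to $k$ on all of $\R^n\times\R^n$ \cite{KLL}, but the censored kernel is not of this kind. As far as we know, the four theorems are new for the censored process on general open sets. The first three appear to be new for the critical Hardy term even on convex polytopes.

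That coercivity can imply a boundary Harnack principle is a theme of Ancona \cite{An}, who needs a hyperbolicity assumption for local operators. Our main step is to show that $(u-\tau s_B)_+$ vanishes on $\frac12B$ for large $\tau$. We use a De Giorgi iteration with tails, as in \cite{DKP}, but at a fixed level. The idea that a negative source forces a solution to vanish on an open set is borrowed from energy methods for free boundary problems \cite{ADS}. It takes the place of the box method of \cite{BaBu}. Section \ref{ball} contains this argument and the proof of Theorem \ref{main}. Theorems \ref{ratio} and \ref{green} are proved in Section \ref{conseq}, and Section \ref{cens} is devoted to the censored process.

\section{The problem in a ball}\label{ball}

In this section and the next we assume \eqref{S}. The letters $c,C$ denote positive constants that depend only on $n,\alpha,S$, and $X\approx Y$ means $cY\le X\le CY$. We write $B_r=B(0,r)$. Assumption \eqref{S} is invariant under translations and under the dilations $W\mapsto r^\alpha W(r\,\cdot)$.

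For $\psi\in C_c^\infty(\Omega)$ we have $A\psi\in L^{q'}$ and $Q(f,\psi)=\int fA\psi$. This shows that the natural map $H\to L^q$ is injective. Since $W$ is locally bounded, the standard interior theory of $(-\Delta)^{\alpha/2}$ applies; see, e.g., \cite{BB}. Thus solutions in $B$ are continuous in $\Omega\cap B$, the function $s_B$ is positive there, and $G$ has a symmetric kernel that is continuous off the diagonal.

At the critical Hardy constant, elements of $H$ may have infinite energy $\E_\Omega$. We therefore begin with the rules for computing in $H$. Put
$$
R_\varphi(f)=\frac12\iint f(x)f(y)\,(\varphi(x)-\varphi(y))^2\,k(x,y)\,dx\,dy .
$$
Formula \eqref{ims} below is the usual nonlocal localization formula \cite{FLS}.

\begin{lemma}\label{calc}
Let $U\subset\Omega$ be open, $f,g\in H$ and $\varphi\in C_c^\infty(\R^n)$.

{\rm (a)} We have $\varphi f\in H$, and $\varphi f\in H(U)$ if $\Omega\cap\supp\varphi\subset U$. Moreover,
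\begin{equation}\label{ims}
Q(\varphi f)=Q(f,\varphi^2f)+R_\varphi(f).
\end{equation}

{\rm (b)} We have $|f|\in H$ and $Q(|f|)\le Q(f)$. If $f,g\ge0$ and $fg=0$, then
\begin{equation}\label{cross}
Q(f,g)\le-\iint f(x)g(y)\,k(x,y)\,dx\,dy .
\end{equation}

{\rm (c)} If $0\le f\le g$ and $g\in H(U)$, then $f\in H(U)$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(\Omega)$, \eqref{ims} is an algebraic identity. The quadratic form $R_\varphi$ is bounded on $L^q$, by the Schur test near $\supp\varphi$ and H\"older's inequality away from it. We may assume $|\varphi|\le\frac12$. Put $\tilde\varphi=\sqrt{1-\varphi^2}$, so that $1-\tilde\varphi\in C_c^\infty$. Adding the identities for $\varphi$ and $\tilde\varphi$ gives
$$
Q(\varphi f)\le Q(\varphi f)+Q(\tilde\varphi f)=Q(f)+R_\varphi(f)+R_{\tilde\varphi}(f)\le C_\varphi\,Q(f).
$$
Part (a) follows by density.

For (b), let $f_j\in C_c^\infty(\Omega)$ converge to $f$ in $H$ and almost everywhere. Each $|f_j|$ is Lipschitz with compact support in $\Omega$, so it belongs to $H$, and
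$$
Q(|f_j|)=Q(f_j)-4\iint(f_j)_+(x)\,(f_j)_-(y)\,k(x,y)\,dx\,dy .
$$
By weak compactness and Fatou's lemma, $|f|\in H$ and the same relation holds for $f$ with $\le$ in place of $=$. Applied to $f-g$, this is \eqref{cross}.

For (c), let $g_j\in C_c^\infty(U)$ converge to $g$. By (b) the functions $\min\{f,(g_j)_+\}$ are bounded in $H$. They have compact support in $U$, so by (a) they lie in $H(U)$. They converge to $f$ in $L^q$, and $H(U)$ is weakly closed.
\end{proof}

Parts (b) and (c) give the weak maximum principle in the usual way: if $F\ge0$, then $G_UF\ge0$, and $G_UF$ increases with $U$. From $\int s_B=Q(s_B)\ge S\|s_B\|_q^2$ we get
\begin{equation}\label{mass}
\int s_{B(z,r)}\le Cr^{n+\alpha}.
\end{equation}

Solutions can be localized as follows. Let $u$ be a solution in $B$ with source $F$. Let $\chi\in C_c^\infty(B)$, $0\le\chi\le1$, be equal to $1$ near the closure of a smaller ball $B'$. Then $\chi u\in H$, and \eqref{sol} gives, for $\psi\in H(\Omega\cap B')$,
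\begin{equation}\label{loc}
Q(\chi u,\psi)=\int(F+F_\chi)\,\psi,\qquad F_\chi(x)=\int(1-\chi(y))\,u(y)\,k(x,y)\,dy .
\end{equation}

\begin{lemma}[Upper bound]\label{upper}
If $u$ is a solution in $B$ with source $F$, then
$$
|u|\le C\big(\|F\|_{L^\infty(\Omega\cap B)}+T_B(|u|)\big)\,s_B\qquad\text{in }\Omega\cap\tfrac12B .
$$
\end{lemma}

\begin{proof}
We may assume that $B=B_1$ and that the expression in parentheses equals $1$. Write $s=s_B$. Take $\chi=1$ on $B_{7/8}$ and put $f=\chi u$. Then $\|f\|_1\le1$, and by \eqref{loc}
\begin{equation}\label{feq}
|Q(f,\psi)|\le C_1\int|\psi|,\qquad\psi\in H(\Omega\cap B_{3/4}).
\end{equation}
Given $\frac12\le\rho<\rho'\le\frac34$, choose a smooth $\varphi$ with $0\le\varphi\le1$, equal to $1$ on $B_\rho$, supported in $B_{(\rho+\rho')/2}$, and with $|\nabla\varphi|\le C/(\rho'-\rho)$. We split the integral $R_\varphi$ according to whether both points lie in $B_{\rho'}$ or not. This gives, for every $h\in H$,
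\begin{equation}\label{R}
R_\varphi(h)\le\frac C{(\rho'-\rho)^2}\int_{B_{\rho'}}h^2+\int\varphi(x)^2|h(x)|\int_{|y|>\rho'}|h(y)|\,k(x,y)\,dy\,dx .
\end{equation}
We shall also use H\"older's inequality in the form
\begin{equation}\label{holder}
\|h\|_2^2\le\|h\|_q^{2\theta}\,\|h\|_1^{2(1-\theta)},\qquad\theta=\frac n{n+\alpha}.
\end{equation}

{\it Step 1: an $L^2$ bound.} Let $N(\rho)=\|f\|_{L^q(B_\rho)}^2$, which is bounded in $\rho$. By \eqref{S}, \eqref{ims} and \eqref{feq}--\eqref{holder},
$$
N(\rho)\le\frac{C\,N(\rho')^\theta}{(\rho'-\rho)^2}+\frac C{(\rho'-\rho)^{n+\alpha}}\le\frac12N(\rho')+\frac C{(\rho'-\rho)^\gamma}
$$
for some $\gamma=\gamma(n,\alpha)$. Iterate this along radii that increase from $\frac58$ to $\frac34$, with gaps forming a geometric sequence of ratio larger than $2^{-1/\gamma}$. We obtain $N(\frac58)\le C$, and hence $\|f\|_{L^2(B_{5/8})}\le C$.

{\it Step 2: the function $(f-\tau s)_+$ vanishes on $B_{1/2}$.} Let $\varepsilon>0$ be a small number, to be fixed in terms of $n,\alpha,S$. For $\tau\ge2C_1$ put
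$$
g=f/\tau-s,\qquad w=g_+ .
$$
Since $0\le w\le|f|/\tau$, Step 1 allows us to choose $\tau=\tau(\varepsilon,n,\alpha,S)$ such that
$$
\|w\|_1+\|w\|_{L^2(B_{5/8})}\le\varepsilon .
$$
For $\varphi$ as above, \eqref{cross} and \eqref{feq} give
$$
Q(w,\varphi^2w)=Q(g,\varphi^2w)+Q(g_-,\varphi^2w)\le Q(g,\varphi^2w)\le-\frac12\int\varphi^2w .
$$
The potential $W$ plays no role here, because $g_-w=0$. With \eqref{S} and \eqref{ims} we arrive at
\begin{equation}\label{cacc}
S\|\varphi w\|_q^2+\frac12\int\varphi^2w\le R_\varphi(w).
\end{equation}

Let $r_j=\frac12+2^{-j-3}$ and $Z_j=\int_{B_{r_j}}w^2$. Put $\beta=1-\theta$ and $b=\max\{4^{(1+\beta)/\beta},4^{n+\alpha+1}\}$. We claim that
\begin{equation}\label{induct}
Z_j\le\varepsilon^2b^{-j}\qquad\text{for all }j\ge0 .
\end{equation}
This is true for $j=0$. Suppose that it holds up to the index $j$, and take $\rho=r_{j+1}$, $\rho'=r_j$. Let $x\in\supp\varphi$. Then $|x-y|\ge2^{-5}$ if $|y|\ge r_0$, and $|x-y|\ge2^{-i-6}$ if $r_{i+1}\le|y|<r_i$ with $i<j$. Therefore
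$$
\int_{|y|>r_j}w(y)\,k(x,y)\,dy\le C\|w\|_1+C\sum_{i<j}2^{i(n+\alpha)}Z_i^{1/2}\le C\varepsilon\le\frac14
$$
if $\varepsilon$ is small. So the last term in \eqref{R} is absorbed by the left side of \eqref{cacc}, and
$$
S\|w\|_{L^q(B_{r_{j+1}})}^2+\frac14\|w\|_{L^1(B_{r_{j+1}})}\le C\,4^jZ_j .
$$
The second term on the left is linear in $w$, while the right side is quadratic. For this reason \eqref{holder} gives a superlinear recursion,
$$
Z_{j+1}\le(C\,4^jZ_j)^{\theta+2(1-\theta)}=(C\,4^jZ_j)^{1+\beta}\le C^{1+\beta}\varepsilon^{2\beta}\cdot\varepsilon^2b^{-j}.
$$
In the last step we used $4^{1+\beta}\le b^\beta$. If also $C^{1+\beta}\varepsilon^{2\beta}\le1/b$, the induction is complete.

By \eqref{induct}, $w=0$ on $B_{1/2}$, that is, $u\le\tau s$ there. The same argument applies to $-u$.
\end{proof}

The lower bound is a weak form of the familiar argument that evaluates a nonlocal operator at a point of contact; compare \cite{RS}.

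\begin{lemma}[Lower bound]\label{lower}
If $u\ge0$ is a solution in $B$ with source $F\ge0$, then $u\ge c\,T_B(u)\,s_B$ in $\Omega\cap B$.
\end{lemma}

\begin{proof}
Let $B=B_1$ and $T=T_B$. For $x\in B$ we have $k(x,y)\ge c_0\max\{1,|y|\}^{-n-\alpha}$ with $c_0=2^{-n-\alpha}$. Fix $\rho<1$, take $\chi$ as in \eqref{loc} with $B'=B_\rho$, and write $s_\rho=s_{B_\rho}$. For $t\ge0$ put $g=ts_\rho-\chi u$ and $w=g_+$. By Lemma \ref{calc}(c), $w\in H(\Omega\cap B_\rho)$. Hence \eqref{loc} and \eqref{cross} give
$$
Q(w)=Q(g,w)+Q(g_-,w)\le\Big[t-c_0T((1-\chi)u)-c_0T(g_-)\Big]\int w .
$$
Since $g_-\ge\chi u-ts_\rho$, the bracket is at most $t\,(1+c_0\int s_\rho)-c_0T(u)$. By \eqref{mass} this is nonpositive for $t=c\,T(u)$. Thus $w=0$ and $u\ge c\,T(u)s_\rho$. Finally, $s_\rho$ is the orthogonal projection of $s_B$ onto $H(\Omega\cap B_\rho)$, so it converges to $s_B$ as $\rho\uparrow1$.
\end{proof}

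\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemmas \ref{upper} and \ref{lower} with $F=0$. For the operators \eqref{class} we may take $S=S_{n,\alpha}$ by \eqref{hsm}.
\end{proof}

\section{Boundary limits and the Green function}\label{conseq}

As in \cite{BKK}, the proof of Theorem \ref{ratio} distinguishes whether the values of a harmonic function near $z$ come mostly from short jumps or from long ones.

\begin{proof}[Proof of Theorem \ref{ratio}]
Let $B=B_1$, and write $T_\rho=T_{B_\rho}$ and $s_\rho=s_{B_\rho}$. Normalize $T_1(u)=T_1(v)=1$. By Theorem \ref{main}, $u\approx v$ in $\Omega\cap B_{1/2}$. It follows that $T_\rho(u)\approx T_\rho(v)$ for $\rho\le1$. Put
$$
t(\rho)=T_\rho(v),\qquad\omega(\rho)=\sup_{\Omega\cap B_\rho}\frac uv-\inf_{\Omega\cap B_\rho}\frac uv .
$$
The function $t$ is nonincreasing, and $v\approx t(\rho)s_\rho$ in $\Omega\cap B_{\rho/2}$. It suffices to show that $\omega(\rho)\to0$ at a rate that depends only on $n,\alpha,S$.

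Let $2\rho\le R\le\frac12$ and let $h=\pm(u-\ell v)$ with $0\le\ell\le C$. Then $h1_{B_R}$ is a solution in $B_\rho$ with source
\begin{equation}\label{far}
F(x)=\int_{|y|>R}h(y)\,k(x,y)\,dy,\qquad|F|\le Ct(R).
\end{equation}
We derive two estimates from this. The first is
\begin{equation}\label{short}
\omega(\rho/2)\le(1-c)\,\omega(R)+C\,t(R)/t(\rho).
\end{equation}
Let $m$ and $M$ be the infimum and supremum of $u/v$ on $\Omega\cap B_R$. The functions $(u-mv)1_{B_R}$ and $(Mv-u)1_{B_R}$ are nonnegative, and their sum is $\omega(R)v1_{B_R}$. So one of them, which we call $h_1$, satisfies $T_\rho(h_1)\ge\frac12\omega(R)(t(\rho)-t(R))$. By \eqref{far}, $h_1+Ct(R)s_\rho$ is a nonnegative solution in $B_\rho$ with nonnegative source. Since $\omega(R)\le C$, Lemma \ref{lower} gives
$$
h_1\ge\big(c\,\omega(R)\,t(\rho)-Ct(R)\big)\,s_\rho\qquad\text{in }\Omega\cap B_\rho .
$$
Dividing by $v$ we obtain \eqref{short}.

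The second estimate is that, for $0<\delta\le1$,
\begin{equation}\label{long}
t(\rho)\le(1+\delta)\,t(2R)\quad\text{implies}\quad\omega(\rho/2)\le C(\delta+\rho/R).
\end{equation}
Let $a=\int_{|y|>R}v(y)|y|^{-n-\alpha}dy$ and $b=T_\rho(v1_{B_R})$. Then $t(\rho)=a+b$ and $t(2R)\le a+b/4$. The hypothesis gives $b\le2\delta a$, and so $a\ge t(\rho)/3$. Choose $\ell$ such that $h=u-\ell v$ satisfies $\int_{|y|>R}h(y)|y|^{-n-\alpha}dy=0$. Then $0\le\ell\le T_\rho(u)/a\le C$. For $|x|<\rho$ and $|y|>R$ we have
$$
\big|k(x,y)-|y|^{-n-\alpha}\big|\le C(\rho/R)\,|y|^{-n-\alpha}.
$$
Hence the source in \eqref{far} is at most $C(\rho/R)t(\rho)$ in absolute value. Also $T_\rho(|h|1_{B_R})\le Cb\le C\delta t(\rho)$. Lemma \ref{upper} yields $|h|\le C(\delta+\rho/R)v$ in $\Omega\cap B_{\rho/2}$, which proves \eqref{long}.

Now fix $\delta\le\frac12$ and put $R_j=\frac12(\delta/2)^j$. Choose an integer $K$ with $(1+\delta)^{K-1}\ge1/\delta$, and an integer $J$ with $(1-c)^J\le\delta$, where $c$ is the constant in \eqref{short}. Suppose that $t(2R_{j+1})\le(1+\delta)t(2R_j)$ for some $j<JK$. Then \eqref{long} with $R=R_j$ and $\rho=2R_{j+1}$ gives
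$$
\omega(R_{JK})\le\omega(R_{j+1})\le C\delta .
$$
If there is no such $j$, then $t(R_j)\le t(2R_{j+1})\le\delta\,t(2R_{j+K})$ whenever $j+K\le JK$. In that case \eqref{short} gives $\omega(R_{j+K})\le(1-c)\omega(R_j)+C\delta$. Applying this $J$ times we find again that $\omega(R_{JK})\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
By scaling we may assume $|x-y|=4$. Let $f\ge0$ be bounded and supported in $\Omega\cap B(y,\frac12)$. Then $Gf$ is harmonic in $B(x,1)$ with zero boundary values. Put $p(\xi)=\max\{1,|\xi-x|\}^{-n-\alpha}$. By Theorem \ref{main} and the symmetry of $G$,
$$
Gf(x)\approx\sigma(x,1)\int p\,Gf=\sigma(x,1)\int f\,Gp .
$$
On $B(y,1)$ we have $p\approx1$, so the maximum principle gives $Gp\ge c\,s_{B(y,1)}$. Moreover, \eqref{S} implies
$$
T_{B(y,1)}(Gp)\le C\|Gp\|_q\le C\|p\|_{q'}\le C .
$$
Lemma \ref{upper} therefore gives $Gp\le C\,s_{B(y,1)}$ in $\Omega\cap B(y,\frac12)$. Letting $f$ concentrate at $y$ we obtain $G(x,y)\approx\sigma(x,1)\sigma(y,1)$.

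Next apply Lemma \ref{upper} to $s_{B(x,4)}$ in the ball $B(x,1)$. Together with \eqref{mass} this shows that $\sigma(x,1)\le\sigma(x,4)\le C\sigma(x,1)$. The same holds at $y$, and \eqref{greenest} follows.

For the last statement apply Theorem \ref{ratio} to $Gf$ and $Gf_0$ in a small ball centered at $z$, and let $f$ and $f_0$ concentrate at $x$ and $x_0$. Since $\lambda$ does not depend on $f$ and $f_0$, the estimate passes to $G(\cdot,x)/G(\cdot,x_0)$.
\end{proof}

\section{The censored process}\label{cens}

We now take $W=\nu_\Omega$, so that $Q=\E_\Omega$. Except in the closing example, $1<\alpha<2$. We need a comparison between the censored and the full energy that is local and has no lower order term. It comes from the reduction to lines in \cite{LS}.

\begin{lemma}\label{compare}
Let $B$ be a ball or $B=\R^n$. Then $\E_B(f)\le C\,\E_{\Omega\cap B}(f)$ for all $f\in H$.
\end{lemma}

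\begin{proof}
Let $f\in C_c^\infty(\Omega)$. By \cite[Lemma 2.4]{LS}, which is a change of variables, both sides are integrals of the corresponding one dimensional energies over all lines. Fix a line, let $J$ be its intersection with $B$, and let $I$ be a component of $J\cap\Omega$. It is enough to show that
$$
\int_If(s)^2\int_{J\setminus\Omega}\frac{dt}{|s-t|^{1+\alpha}}\,ds\le C\int_{I\times I}\frac{|f(s)-f(t)|^2}{|s-t|^{1+\alpha}}\,ds\,dt .
$$
The inner integral on the left is at most $\alpha^{-1}\sum_a|s-a|^{-\alpha}$, where $a$ runs over those endpoints of $I$ that lie in $J$. At such an endpoint $f(a)=0$. The one-sided Hardy inequality \cite[Theorem 2.5]{LS}, due to Frank and Seiringer, states that $\int_If(s)^2|s-a|^{-\alpha}ds$ is then bounded by the right side, with no condition at the other endpoint. This proves the claim for $f\in C_c^\infty(\Omega)$. The case $B=\R^n$ shows that both sides are continuous on $H$.
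\end{proof}

Thus $H(U)$ is the usual closure of $C_c^\infty(U)$ with respect to $\E_{\R^n}$. Its bounded elements form an algebra, and it is stable under Lipschitz maps that fix zero. Testing with $(G_UF-t)_+$ and using \eqref{S}, Stampacchia's argument gives
\begin{equation}\label{bounded}
\|G_UF\|_\infty\le C\,|U|^{\alpha/n}\,\|F\|_\infty .
\end{equation}
In particular $\sigma(x,r)\le Cr^\alpha$, and so $G(x,y)\le C|x-y|^{\alpha-n}$ in every open set.

Let us check that \eqref{sol} includes the classical boundary condition. Suppose that $u\ge0$, that $T_B(u)<\infty$, that $Au=0$ in $\Omega\cap B$, and that $u$ tends to zero at each point of $\partial\Omega\cap B$. For $\varphi\in C_c^\infty(B)$ and $\varepsilon>0$, the function $\varphi(u-\varepsilon)_+$ has compact support in $\Omega\cap B$. Since $A1_\Omega=0$ in $\Omega$, the computation leading to \eqref{cacc} bounds its energy by $R_\varphi(u)<\infty$. Letting $\varepsilon\to0$ we find $\varphi u\in H$.

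\begin{proof}[Proof of Theorem \ref{wiener}]
Let $B=B_1$, $U=\Omega\cap B$ and $s=s_B$. Let $s^0$ be the corresponding function for $W=0$. Since $\nu_\Omega\ge0$, the maximum principle gives $s\ge s^0$. If the series in \eqref{series} converges, then $0$ is an irregular boundary point of $U$ for the fractional Laplacian, and $s^0$ does not tend to zero there \cite[Chapters IV and V]{La}. So neither does $s$.

Conversely, suppose that $s(x_i)\ge\delta>0$ for a sequence $x_i\to0$. We must show that the series converges. As in the local theory \cite{LSW}, we use the Green function as a test function. Put
$$
\Gamma(x)=\int_\Omega(s(x)-s(y))^2\,k(x,y)\,dy .
$$
Let $F\ge0$ be bounded and supported in $U$ with $\int F=1$, and let $g=G_UF$. Expanding the products shows that $\int g\,\Gamma=2Q(s,sg)-Q(s^2,g)$. Hence
$$
\int g\,\Gamma=2\int sg-\int Fs^2\le2\|s\|_\infty\int g=2\|s\|_\infty\int Fs\le C .
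$$
By Fatou's lemma, $\int G_U(x,y)\Gamma(y)\,dy\le C$ for all $x\in U$.

For $x\in\Omega\cap B_{1/4}$ and $\rho\le\frac12$, Lemma \ref{upper} and \eqref{bounded} give
\begin{equation}\label{sup}
s(x)\le C\big(1+T_{B(x,\rho)}(s)\big)\,\sigma(x,\rho)\le C\rho^{-\alpha}\sigma(x,\rho).
\end{equation}
Assumption \eqref{S} is inherited by $U$, with the same potential. So Theorem \ref{green} applies to $G_U$, and it yields
$$
G_U(x,y)\ge c\,s(x)\,s(y)\,|x-y|^{\alpha-n},\qquad x,y\in\Omega\cap B_{1/4}.
$$
Taking $x=x_i$ and using Fatou's lemma once more, we obtain
$$
\int_{\Omega\cap B_{1/4}}s(y)\,\Gamma(y)\,|y|^{\alpha-n}\,dy<\infty .
$$
Let $f=s^{3/2}\in H$. Since $(a^{3/2}-b^{3/2})^2\le\frac94(a+b)(a-b)^2$, Lemma \ref{compare} gives $\E_{B_r}(f)\le C\int_{\Omega\cap B_r}s\,\Gamma$. With $r_j=2^{-j}$ it follows that
\begin{equation}\label{sum}
\sum_{j\ge2}r_j^{\alpha-n}\,\E_{B_{r_j}}(f)<\infty .
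\end{equation}

Denote by $\langle h\rangle_r$ the mean of $h$ over the whole ball $B_r$. For $r\le\frac14$ and $0<\varepsilon<1$, use the first inequality in \eqref{sup} with $x=x_i$ and $\rho=\varepsilon r$, and let $i\to\infty$. Splitting the integral $T$ at $|y|=r$ gives
$$
\delta\le C(\varepsilon r)^\alpha\big(1+(\varepsilon r)^{-n-\alpha}r^n\langle s\rangle_r+r^{-\alpha}\big)\le C\varepsilon^\alpha+C\varepsilon^{-n}\langle s\rangle_r .
$$
Choose $\varepsilon$ with $C\varepsilon^\alpha\le\delta/2$. Then $\langle s\rangle_r$, and by Jensen's inequality $\langle f\rangle_r$, is bounded below by a positive number independent of $r$.

Finally, for all $h\in H$,
\begin{equation}\label{poinc}
\langle h\rangle_r^2\,\capa\big(\overline{B_{r/2}}\setminus\Omega\big)\le C\,\E_{B_r}(h).
\end{equation}
It suffices to prove this for $h\in C_c^\infty(\Omega)$. Take a standard cutoff $\varphi\in C_c^\infty(B_{3r/4})$ that equals $1$ on $B_{r/2}$. The function $\varphi\,(\langle h\rangle_r-h)$ equals $\langle h\rangle_r$ on $\overline{B_{r/2}}\setminus\Omega$. Its energy on $\R^n$ is at most
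$$
C\,\E_{B_r}(h)+Cr^{-\alpha}\int_{B_r}(h-\langle h\rangle_r)^2\le C\,\E_{B_r}(h),
$$
which proves \eqref{poinc}. Taking $h=f$ and using \eqref{sum}, we see that the series in \eqref{series} converges.
\end{proof}

Lemma \ref{lower} also gives spectral information. For the killed process the following is a theorem of Kulczycki \cite{Ku}.

\begin{corollary}
For $1<\alpha<2$ the censored stable semigroup is intrinsically ultracontractive on every bounded open set. That is, $e^{-tA}$ maps $L^2(\Omega)$ boundedly into $\phi_1L^\infty(\Omega)$ for each $t>0$, where $\phi_1$ is the first eigenfunction.
\end{corollary}

\begin{proof}
The semigroup is sub-Markovian, so by \eqref{S} it maps $L^2$ into $L^\infty$ \cite[Section 2.4]{Da}. Hence $Ae^{-tA}=e^{-tA/2}Ae^{-tA/2}$ does so too, and
$$
|e^{-tA}f|=|G(Ae^{-tA}f)|\le C_t\|f\|_2\,G1 .
$$
Take a ball $B\supset\Omega$. Then $G1=s_B$, and $\phi_1$ is a nonnegative solution in $B$ with a bounded nonnegative source. By Lemma \ref{lower}, $G1$ is bounded by a multiple of $\phi_1$.
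\end{proof}

We end by showing that the range of $\alpha$ in \eqref{hardy} is also the exact range for a universal boundary Harnack principle, if $n\ge3$. Let $0<\alpha\le1$. Fix $a\in\R^{n-1}$ with $|a|=\frac14$, and for small $\varepsilon$ let $\Omega=P_+\cup P_-$, where
$$
P_\pm=\{(x',x_n):|x'\mp a|<\varepsilon,\ |x_n|<2\}.
$$
Since $\Omega$ is Lipschitz and $\alpha\le1$, the space $C_c^\infty(\Omega)$ is dense in $H^{\alpha/2}(\Omega)$ \cite{BBC}. The boundary condition is therefore void. Let $u$ minimize $\E_\Omega$ among the functions that equal $1_{P_+}$ on $\Omega\setminus B_1$. Then $u$ and $v=1_\Omega-u$ are nonnegative and harmonic in $\Omega\cap B_1$, and
$$
\E_\Omega(u)\le\E_\Omega(1_{P_+})\le C\varepsilon^{2n-2}.
$$
The function $h=u-1_{P_+}$ vanishes for $|x_n|>1$. Cut $P_\pm$ into pieces of length about $\varepsilon$. On the union of two adjacent pieces $k\ge c\,\varepsilon^{-n-\alpha}$. Comparing the means of $h$ over consecutive pieces, we get $\int_{P_\pm}h^2\le C\varepsilon^{\alpha-2}\E_{P_\pm}(u)$. Hence the mean of $h^2$ over $\Omega$ is at most $C\varepsilon^{n+\alpha-3}$, which tends to zero with $\varepsilon$. So there are points $x\in P_+\cap B_{1/2}$ and $y\in P_-\cap B_{1/2}$ with $u(x)\to1$ and $u(y)\to0$, and \eqref{bhp} fails for every fixed constant. We do not know what happens for $n=2$ and $\alpha\le1$.

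\end{document}
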